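\documentclass[11pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Another Hamiltonian cycle: a short proof]{Another Hamiltonian cycle in
bipartite Pfaffian graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
One Hamiltonian cycle in a graph is in general of little known help in
computing a second one. Bj\"orklund, Kaski, and Nederlof [ICALP~2024] showed
that bipartite Pfaffian graphs of minimum degree three are an exception: there,
another Hamiltonian cycle through a prescribed edge of a given one can be
computed in linear time, and also in logarithmic space. Their proof encodes
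Hamiltonian cycles by vertex colorings, and these colorings by perfect
matchings in an auxiliary graph.

We give a proof of about one page that needs neither encoding and starts from
the definition of a Pfaffian orientation. Number the vertices along the given
Hamiltonian cycle. We show that every central cycle then has a local maximum or
minimum at an odd vertex. An exchange of edges produces a new $2$-factor with
only one such vertex, and hence with only one cycle. The same observation also
recovers the linear bound on Thomason's lollipop method in cubic bipartite
Pfaffian graphs.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
An instance of \textsc{Another Hamiltonian Cycle} consists of (i)~a graph $G$,
(ii)~a Hamiltonian cycle $H$ of $G$, and (iii)~an edge $e$ of $H$. A solution
is a Hamiltonian cycle of $G$ that contains $e$ and differs from $H$.
Bj\"orklund, Kaski, and Nederlof~\cite{BKN} solved this problem in linear time
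for bipartite Pfaffian%
\footnote{The definition is in Section~\ref{sect:pfaffian}.}
graphs of minimum degree three. This paper gives a short, self-contained proof
of their theorem.

\subsection{Motivation and earlier work}

In a cubic graph a solution always exists by Smith's theorem
(see Tutte~\cite{Tutte}), and the lollipop method of Thomason~\cite{Thomason}
finds one. Papadimitriou~\cite{Papadimitriou} made this search problem a basic
example for the class PPA. The lollipop method can need exponentially many
steps, as shown by Krawczyk~\cite{Krawczyk} and Cameron~\cite{Cameron} for
cubic planar graphs and by Zhong~\cite{Zhong} for cubic bipartite graphs.
Thomassen~\cite{Thomassen} proved that a Hamiltonian bipartite graph has a
second Hamiltonian cycle whenever all degrees in one part are at least three,
again without an efficient algorithm. The recent proof of Barnette's conjecture
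by OpenAI~\cite{OpenAI} (see also Li~\cite{Li}), which concerns a subclass of
the graphs studied here, is likewise an existence proof; we do not use it.

Against this background, one would like to see as directly as possible why the
Pfaffian property makes the search easy. The only earlier proof that we know of
is the original one~\cite{BKN}.

\subsection{Main results for bipartite Pfaffian graphs}

We reprove both main theorems of~\cite{BKN} in full. In particular, no Pfaffian
orientation is supplied with the input.

\begin{restatable}[Main; Linear time]{theorem}{thmtime}
\label{thm:time}
On bipartite Pfaffian graphs of minimum degree at least three, every instance
of \textsc{Another Hamiltonian Cycle} has a solution, and a deterministic
algorithm finds one in linear time.
\end{restatable}

\begin{restatable}[Main; Logarithmic space]{theorem}{thmspace}
\label{thm:space}
On bipartite Pfaffian graphs of minimum degree at least three, a deterministic
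algorithm solves \textsc{Another Hamiltonian Cycle} in logarithmic space.
\end{restatable}

\subsection{Overview of techniques}

Number the vertices $0,1,\ldots,n-1$ along the path $H\setminus e$, and say
that a cycle \emph{turns} at its local maxima and minima. Our key lemma implies
that every cycle of every $2$-factor turns at some odd vertex. The only odd
vertex where $H$ turns is $n-1$. We change $H$ into a different $2$-factor by
letting odd vertices trade smaller neighbors for smaller ones and larger
neighbors for larger ones. Such trades create no turn at an odd vertex, so the
new $2$-factor is a single cycle.

For comparison, the proof in~\cite{BKN} assigns a two-coloring to each
Hamiltonian cycle through $e$ and proves that the coloring induces an acyclic
orientation of $G\setminus e$. It then builds a graph $F_\lambda$ with two
copies of each vertex, translates in both directions between Hamiltonian cycles
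and perfect matchings of $F_\lambda$, finds a cycle that avoids an end of $e$
in a further directed graph, and lifts that cycle to an alternating cycle of
$F_\lambda$. Here the parity count in Lemma~\ref{lem:turn} and a check of
degrees in $G$ take the place of these steps.

Several ingredients do come from~\cite{BKN}. The exchange rule
\eqref{eq:f} is the one in their logarithmic-space algorithm
\cite[\S3.2]{BKN}, so what is new is the proof and not the algorithm. They
derive the orientation of Lemma~\ref{lem:ascending} from their colorings
\cite[\S2.4]{BKN}; we obtain it directly and start from it. They also use the
centrality of a cycle closed by a chord and of a cycle in a $2$-factor
\cite[\S2.3, \S2.5]{BKN}. Our condition on turns is what their matching
condition reduces to in this particular orientation.

\subsection{Further results}

Two more results of~\cite{BKN} follow from the same lemmas. Neither is needed
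for the main theorems. The planar case of the first was conjectured by
Haddadan~\cite{Haddadan}.

\begin{restatable}[Length of the lollipop method]{theorem}{thmlollipop}
\label{thm:lollipop}
On a cubic bipartite Pfaffian graph with $n$ vertices, the lollipop method
makes at most $n$ steps, whatever the initial Hamiltonian cycle $H$ and edge
$e\in E(H)$.
\end{restatable}

\begin{restatable}[Three other Hamiltonian cycles]{corollary}{corthree}
\label{cor:three}
On bipartite Pfaffian graphs of minimum degree at least three, every instance
of \textsc{Another Hamiltonian Cycle} has three distinct solutions. They can be
found in linear time, and also in logarithmic space.
\end{restatable}

The colorings of~\cite{BKN} have additional applications, to counting
Hamiltonian cycles and to the traveling salesperson problem, in which no
Hamiltonian cycle is given. We do not address these.

\subsection{Pfaffian graphs}
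\label{sect:pfaffian}

An even cycle $C$ of a graph $G$ is \emph{central} if $G\setminus V(C)$ has a
perfect matching (possibly the empty one). An orientation of $G$ is
\emph{Pfaffian} if, whenever a central cycle is traversed in either direction,
an odd number of its edges point forward. A graph with such an orientation is
\emph{Pfaffian}. By a theorem of Kasteleyn~\cite{Kasteleyn}, examples include
all planar graphs.

\subsection{Conventions and organization}

Graphs are finite and simple. A \emph{$2$-factor} is a spanning subgraph with
all degrees equal to two. Our algorithms read $G$ and $H$ as adjacency lists,
with vertex names of $O(\log n)$ bits, and write a list of edges.
Section~\ref{sect:cycles} proves the two lemmas.
Section~\ref{sect:another} deduces the main theorems and then the further
results.

\section{Central cycles in bipartite Pfaffian graphs}
\label{sect:cycles}

From now on, $G$ is a bipartite Pfaffian graph on $n$ vertices, $H$ is a
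Hamiltonian cycle of $G$, and $e=\{s,t\}\in E(H)$. We identify the vertices
with their positions $s=0,1,\ldots,n-1=t$ on the path $H\setminus e$. Since $G$
is bipartite, $n$ is even and every edge joins an even vertex to an odd one.

\subsection{The orientation defined by a Hamiltonian cycle}

The \emph{ascending orientation} directs each edge of $G$ from its smaller end
to its larger end. To \emph{flip} a vertex in an orientation is to reverse all
edges at that vertex. This standard operation (see e.g.~\cite{CLM}) reverses
zero or two edges of each cycle, so it keeps a Pfaffian orientation Pfaffian.

\begin{lemma}[The ascending orientation is Pfaffian]
\label{lem:ascending}
Every Pfaffian orientation of $G$ can be made ascending by flipping some
vertices other than $s$. In particular, the ascending orientation is Pfaffian.
\end{lemma}

\begin{proof}
For $i=1,2,\ldots,n-1$ in this order, flip $i$ if the edge $\{i-1,i\}$
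currently points to $i-1$. Afterwards all edges of $H\setminus e$ ascend. Let
$\{i,j\}$ with $i<j$ be any other edge. The cycle $i,i+1,\ldots,j,i$ is
central, because deleting its vertices from $H$ leaves either nothing or a path
with an even number of vertices. Its first $j-i$ edges point forward, and $j-i$
is odd. Hence its last edge points backward, that is, from $i$ to $j$.
\end{proof}

\subsection{The turns of a central cycle}

Two vertices are \emph{on the same side} of a vertex $v$ if both are smaller
than $v$ or both are larger than $v$. A subgraph \emph{turns} at $v$ if $v$ has
exactly two neighbors in the subgraph and they are on the same side of $v$.

\begin{lemma}[Key lemma]
\label{lem:turn}
Every central cycle of $G$ turns at some odd vertex.
\end{lemma}

\begin{proof}
Traverse the cycle, and partition its edges into pairs according to their odd
ends. If the cycle turns at no odd vertex, then in each pair the traversal goes
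up twice or down twice. An even number of edges thus point forward in the
ascending orientation, contrary to Lemma~\ref{lem:ascending}.
\end{proof}

\section{Another Hamiltonian cycle in bipartite Pfaffian graphs}
\label{sect:another}

In this section we assume in addition that all degrees in $G$ are at least
three.

\subsection{Linear-time solvability}
\label{sect:time}

We begin with the first main theorem. Figure~\ref{fig:cube} shows the
construction on an example.

\thmtime*

\begin{proof}
For each even vertex $v$, let $c(v)$ be the first vertex in its adjacency list
with $\{v,c(v)\}\notin E(H)$. Move one position from $c(v)$ towards $v$ to
obtain
\begin{equation}
\label{eq:f}
f(v)=
\begin{cases}
c(v)-1 & \text{if $v<c(v)$}\,;\\
c(v)+1 & \text{if $v>c(v)$}\,.
\end{cases}
\end{equation}
Then $f(v)$ is an even vertex, $\{c(v),f(v)\}$ is an edge of $H\setminus e$,
and $v$ and $f(v)$ are on the same side of $c(v)$. The sequence
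$0,f(0),f(f(0)),\ldots$ is eventually periodic. Its periodic part is a nonempty
set $Z$ that $f$ permutes. Obtain $H'$ from $H$ as follows:
\begin{equation}
\label{eq:exchange}
\text{for every $v\in Z$, replace the edge $\{c(v),f(v)\}$ by the edge
$\{c(v),v\}$.}
\end{equation}
The deleted edges are distinct because their even ends are distinct, and the
same holds for the inserted edges. The former lie in $H\setminus e$ and the
latter lie outside $H$, so $e\in E(H')$ and $H'\neq H$.

Each vertex of $Z$ loses one edge and gains one, and the other even vertices
are untouched. At an odd vertex, each replacement trades a neighbor for one on
the same side. Therefore $H'$ is a $2$-factor and, like $H$, it turns at no odd
vertex other than $t$. Every cycle of $H'$ is central, since the remaining
cycles are even and so have perfect matchings. By Lemma~\ref{lem:turn}, every
cycle of $H'$ contains $t$. Hence $H'$ is a Hamiltonian cycle.

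The algorithm numbers the vertices, tabulates $c$ and $f$, iterates $f$ until a
vertex repeats, and carries out \eqref{eq:exchange}. Each of these four steps
takes linear time.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,
  vx/.style={circle,draw,fill=white,inner sep=1.3pt,font=\small}]
\begin{scope}
  \draw (0,0) to[bend left=40] (3,0);
  \draw (4,0) to[bend left=40] (7,0);
  \draw (1,0) to[bend right=50] (6,0);
  \draw (2,0) to[bend right=45] (5,0);
  \draw[ultra thick] (0,0)--(7,0);
  \draw[ultra thick] (0,0) to[bend left=60] node[above]{$e$} (7,0);
  \foreach \x in {0,...,7} {\node[vx] at (\x,0) {$\x$};}
\end{scope}
\begin{scope}[xshift=9.5cm]
  \draw (0,0)--(7,0);
  \draw (0,0) to[bend left=40] (3,0);
  \draw[ultra thick] (4,0) to[bend left=40] (7,0);
  \draw[ultra thick] (1,0) to[bend right=50] (6,0);
  \draw[ultra thick] (2,0) to[bend right=45] (5,0);
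  \draw[ultra thick] (0,0)--(1,0) (2,0)--(4,0) (5,0)--(6,0);
  \draw[ultra thick] (0,0) to[bend left=60] node[above]{$e$} (7,0);
  \foreach \x in {0,...,7} {\node[vx] at (\x,0) {$\x$};}
\end{scope}
\end{tikzpicture}
\caption{The exchange in the cube graph. Left: The cycle $H$ in bold. The map
$f$ sends $0\mapsto2\mapsto4\mapsto6\mapsto2$, so $Z=\{2,4,6\}$. Right: The
cycle $H'$ in bold. Each of $1$, $3$, and $5$ still has one neighbor on each
side.}
\label{fig:cube}
\end{figure}

\subsection{Logarithmic-space solvability}

The same cycle $H'$ can be produced without storing any tables.

\thmspace*

\begin{proof}
A walk along $H\setminus e$ from $s$, storing a counter and the last two
vertices, converts between input names and positions. Hence $c$ and $f$ can be
evaluated in logarithmic space. The vertex $z=f^n(0)$ lies in $Z$, so we can
list $Z$ whenever needed by iterating $f$ from $z$ until $z$ recurs. Output
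$\{c(v),v\}$ for each $v\in Z$. Then, for each edge of $H$, list $Z$ again and
output the edge unless it equals $\{c(v),f(v)\}$ for some $v\in Z$. This writes
$H'$ using a constant number of $O(\log n)$-bit variables.
\end{proof}

\subsection{Thomason's lollipop method}

Let $G$ be cubic. The lollipop method maintains a Hamiltonian path that begins
with $t,s$. The first path arises from $H$ by deleting $\{n-2,t\}$. At the last
vertex $u$ of the current path, two edges of $G$ are missing from the path, and
one of them is the edge deleted most recently. A \emph{step} inserts the other
one, say $\{u,x\}$, which closes a cycle $C$, and then deletes the other edge
of $C$ at $x$. The method stops as soon as a step yields a path whose last
vertex is adjacent to $t$, and it closes this path into a Hamiltonian cycle.
Note that in every step $u$ is even, $x$ is odd, and $x\neq t$.

\thmlollipop*

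\begin{proof}
The first path turns at no odd vertex. Consider a step from any path with this
property. The cycle $C$ is central, because the rest of the path has an even
number of vertices. Every odd vertex of $C$ other than $x$ has the same
neighbors in $C$ as in the path, so $C$ turns at $x$ by Lemma~\ref{lem:turn}.
In other words,
\begin{equation}
\label{eq:rule}
\text{the step replaces by $u$ the unique path neighbor of $x$ on the same side
as $u$.}
\end{equation}
The new path again turns at no odd vertex, so \eqref{eq:rule} holds for all
steps.

Put $u_0=n-2$, $x_i=c(u_i)$, and $u_{i+1}=f(u_i)$. Let $k$ be least such that
$u_k=u_j$ for some $j<k$. Then $k\leq n/2$. The vertices $x_0,\ldots,x_{k-1}$
are distinct, since the edges outside $H$ form a matching. We follow the method
for $k+j<n$ steps, assuming that it does not stop sooner.

By \eqref{eq:rule} and induction on $i=0,\ldots,k-1$, step $i+1$ inserts
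$\{u_i,x_i\}$ and deletes $\{x_i,u_{i+1}\}$. The path then ends at $u_j$. If
$j>0$, the edges missing at $u_j$ are $\{x_{k-1},u_j\}$, which was just
deleted, and $\{x_{j-1},u_j\}$. The next step inserts the latter and, by
\eqref{eq:rule}, deletes $\{u_{j-1},x_{j-1}\}$. It thus undoes the exchange of
step $j$. In the same way, the subsequent steps undo the exchanges of steps
$j-1,\ldots,1$. So after $k+j$ steps the path ends at $u_0$, which is adjacent
to $t$, and the method stops.
\end{proof}

\subsection{A graph-theoretic corollary}

Following~\cite[\S3.4]{BKN}, we get more cycles by running the algorithm from
both ends of $e$. We tell the results apart by sets of flipped vertices, which
play the part of the colorings there.

\corthree*

\begin{proof}
Let $L\ni s$ and $R\ni t$ be the parts of $G$. For a Hamiltonian cycle $A$
through $e$, let $\vec G_A$ be the ascending orientation for the numbering
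along $A\setminus e$ from $s$. It determines $A$, because $A\setminus e$ is its
only directed Hamiltonian path. For two such cycles $A$ and $B$,
Lemma~\ref{lem:ascending} gives a set $X(A,B)$ of vertices, not containing $s$,
whose flipping changes $\vec G_A$ into $\vec G_B$. The reversed edges are those
with exactly one end in this set. As $G$ is connected, the set is unique, and
hence $X(H,B)$ is the symmetric difference of $X(H,A)$ and $X(A,B)$. Moreover,
$X(A,B)$ is empty exactly when $A=B$, and it avoids $t$ because $e$ is not
reversed.

Let $H'$ be the cycle from Section~\ref{sect:time}. The two edges of $H'$ at a
vertex $r\in R\setminus\{t\}$ form a directed path in $\vec G_{H'}$. They also
do so in $\vec G_H$, since $H'$ does not turn at $r$. Thus both or neither are
reversed, and $X(H,H')$ contains both or neither of the neighbors of $r$ in
$H'$. Walking along $H'\setminus e$ from $s$, we see that $X(H,H')$ is a
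nonempty subset of $R$.

Interchanging $s$ and $t$ reverses every $\vec G_A$ and changes none of the
sets $X(A,B)$. Run the algorithm with this interchange on $H$ and on $H'$, and
call the outputs $H''$ and $H'''$. By symmetry, $X(H,H'')$ and $X(H',H''')$ are
nonempty subsets of $L$. For $A=H,H',H'',H'''$, the set $X(H,A)$ therefore
meets neither part, only $R$, only $L$, and both parts, respectively. So the
four cycles are distinct. We made three runs of the algorithm, and both linear
time and logarithmic space are preserved under a constant number of
compositions.
\end{proof}

\end{document}
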